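# Mean curvature flow from particle systems: the sharp scaling and the drift at the threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Durrett proved that fast-stirring models and voter model perturbations converge to mean curvature flow when the lattice parameter $\delta$ and the interface width $\epsilon$ satisfy $\delta=\exp(-\epsilon^{-3})$. We prove convergence, for all time and with a rate, under explicit polynomial conditions. We need no attractiveness, and no antisymmetry or concavity of the reaction term. For stirring in the plane the condition is $\delta^2\log(1/\delta)\ll\epsilon$, and it is sharp: at the threshold an explicit drift appears. As a consequence, the critical value of the sexual reproduction model is $\frac92+(\frac{63}{10\pi}+o(1))\delta^2\log(1/\delta)$, which disproves a conjecture of Huang and Durrett.

## 1. Introduction

### 1.1 Setting

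Configurations are $\xi\in\{0,1\}^{\mathbb L}$ with $\mathbb L=\delta\mathbb Z^d$, and the generator is $L=\delta^{-2}L_0+L_1$. The part $L_1$ flips $\xi(x)$ at rate $c(x,\xi)=c^0+\kappa c^1$, with $\kappa$ defined below. The rates $c^0,c^1$ are translation invariant and, in lattice units, of finite range and independent of $\delta$. The part $L_0$ is one of the following.

**(S) Stirring, $d\ge2$.** Nearest neighbours exchange values at rate $1/2$. We assume that $c^0$ is invariant under the reflection $x\mapsto-x$. Put $q(\pm e_i)=1/2$, and let $\nu_u$ be product measure of density $u$.

**(V) Voter model, $d\ge3$.** Site $x$ copies $x+\delta y$ at rate $q(y)$. Here $q$ is symmetric, irreducible and finitely supported, with $q(0)=0$ and $\sum q(y)yy^{T}=I$. The perturbation $c$ may be negative, provided the total rates are not. Let $\nu_u$ be the voter equilibrium of density $u$.

Put
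$$
\kappa=\begin{cases}\delta^2\log(1/\delta)&\text{(S), }d=2,\\ \delta^2&\text{(S), }d\ge3,\\ \delta\log(1/\delta)&\text{(V).}\end{cases}
$$
Write $R_x=(1-2\xi(x))c(x,\xi)=R^0_x+\kappa R^1_x$, and set $f(u)=\nu_u(R_0^0)$ and $f_1(u)=\nu_u(R_0^1)$. We assume that $f$ is bistable and balanced.

**(B)** There are zeros $0\le u_-<u_*<u_+\le1$ with $f'(u_\pm)<0<f'(u_*)$. Moreover $f>0$ on $(0,u_-)\cup(u_*,u_+)$, $f<0$ on $(u_-,u_*)\cup(u_+,1)$, and $\int_{u_-}^{u_+}f=0$.

Let $F(u)=-\int_{u_-}^uf$. The rescaled process is $\xi^\epsilon_t(X)=\xi_{t/\epsilon^2}(X/\epsilon)$. It starts from product measure with density $p(X)\in[p_-,p_+]$, where $p_-\le u_-$, $u_+\le p_+$, and $f$ has no zero in $[p_-,u_-)\cup(u_+,p_+]$.

### 1.2 Previous results

- Huang and Durrett [HD, Theorem 1.9], following [EFP], prove convergence up to the first singularity of the flow, for $\delta=\exp(-\epsilon^{-3})$. They assume monotonicity, antisymmetry of $f$ about $u_*$, and concavity on $(u_*,u_+)$.
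- Hughes and Lin [HL] extend this past singularities and remove concavity, without a rate. They keep monotonicity and antisymmetry. They also still approximate the whole dual process, which has $e^{c/\epsilon^2}$ particles, by a collision-free branching process.
- Bonaventura [Bo] and, globally in time, Katsoulakis and Souganidis [KS] treat Glauber–Kawasaki dynamics. To my knowledge their results require $\epsilon\ge\delta^{a}$ for some small unspecified $a>0$.
- With $\mathsf N=1/(\delta\epsilon)$ and $\mathsf K=\epsilon^{-2}$, the relative entropy method reaches $\mathsf K\le c\sqrt{\log \mathsf N}$ [FT]. It also handles more general exchange rates, in a logarithmic range [FMST].
- The sexual reproduction model is the case of (S) with $d=2$, deaths at rate 1, and births at $x$ at rate $\beta/4$ for each occupied pair $\{x\pm\delta e_1,x\pm\delta e_2\}$. Let $\beta_c(\delta)$ be the critical value for the existence of a nontrivial stationary distribution. Durrett and Neuhauser [DN] proved $\beta_c(\delta)\to9/2$. Correction terms have been studied for the ordinary contact process with stirring [BM, LV].

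### 1.3 New results

Let $\varphi_0$ be bounded and uniformly continuous. Assume $\sup_Kp<u_*$ for every compact $K\subset\{\varphi_0<0\}$, and $\inf_Kp>u_*$ for every compact $K\subset\{\varphi_0>0\}$. For $\mathsf v\in\mathbb R$, let $\varphi$ be the viscosity solution, with initial value $\varphi_0$, of
$$
\partial_t\varphi=\mathcal F[\varphi]:=\frac12\Big(\Delta\varphi-\frac{\nabla^2\varphi\,\nabla\varphi\cdot\nabla\varphi}{|\nabla\varphi|^2}\Big)+\mathsf v|\nabla\varphi|. \tag{1}
$$
For $\mathsf v=0$ this is the level set formulation of mean curvature flow.

**Theorem 1.** Assume (B), and let $\epsilon\to0$ with $\kappa/\epsilon\to0$. Fix $k\in\mathbb N$.

(a) Take $\mathsf v=0$. Uniformly on compact subsets of $\{t>0,\ \pm\varphi>0\}$,
$$
P(\xi^\epsilon_t(X)=1)=u_\pm+O(\sqrt\kappa+\epsilon^k). \tag{2}
$$

(b) Let $(\Sigma_t)_{0\le t\le T}$ be a compact classical mean curvature flow, at the speed given by (1) with $\mathsf v=0$. Suppose its signed distance $\mathsf d$ has continuous derivatives $\nabla^3\mathsf d$, $\partial_t\mathsf d$ and $\nabla\partial_t\mathsf d$ near the surface. Suppose also that $\operatorname{sign}(\mathsf d(0,\cdot))(p-u_*)\ge\gamma_0\min(|\mathsf d(0,\cdot)|,1)$ for some $\gamma_0>0$. Then there is $C$ such that (2) holds uniformly on
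$$
C\epsilon^2|\log\epsilon|\le t\le T,\qquad \pm\mathsf d(t,X)\ge C\big(\epsilon|\log\epsilon|+\sqrt{\kappa/\epsilon}\big).
$$

Part (b) gives the conclusion of [HD, Theorem 1.9] as soon as $\kappa\le\epsilon^{2k+1}$. For stirring, the hypothesis reads $\mathsf K\ll \mathsf N^{4/3}$ if $d\ge3$ and $\mathsf K\ll(\mathsf N^2/\log \mathsf N)^{2/3}$ if $d=2$. Without reflection invariance in (S), the same proof gives Theorem 1 with $\kappa=\delta$.

**Theorem 2.** Assume (S), $d=2$ and (B), and let $\epsilon\to0$ with $\kappa/\epsilon\to\alpha\in(0,\infty)$. Put
$$
Q(u)=2\sum_{y\ne0}\operatorname{Cov}_{\nu_u}(R^0_0,\xi(y)),\qquad g=f_1+\frac{f''Q}{4\pi},\qquad c_g=\frac{\int_{u_-}^{u_+}g}{\int_{u_-}^{u_+}2\sqrt F}.
$$
Then the conclusion of Theorem 1(a) holds with $\mathsf v=\alpha c_g$.

For the sexual reproduction model with $\beta=\frac92+\theta\kappa$ we have $(u_-,u_*,u_+)=(0,\frac13,\frac23)$ and
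$$
F=\tfrac98u^2(\tfrac23-u)^2,\quad f''=9-27u,\quad Q=18u^2(1-u)^2,\quad f_1=\theta u^2(1-u).
$$
The integrals of $f''Q$, $f_1$ and $2\sqrt F$ over $[0,\frac23]$ are $-\frac{56}{45}$, $\frac{4\theta}{81}$ and $\frac{2\sqrt2}{27}$. Hence
$$
c_g=\frac{\sqrt2}{3}\Big(\theta-\frac{63}{10\pi}\Big). \tag{3}
$$
This is nonzero at $\theta=0$, which is the model of [HD]. So the hypothesis $\kappa=o(\epsilon)$ of Theorem 1 cannot be weakened to $\kappa=O(\epsilon)$.

**Theorem 3.** For the sexual reproduction model,
$$
\beta_c(\delta)=\frac92+\Big(\frac{63}{10\pi}+o(1)\Big)\delta^2\log(1/\delta).
$$

In particular, for small $\delta$ the process dies out at $\beta=9/2$. This disproves [HD, Conjecture 1.3], which predicts a stationary distribution of density near $2/3$ at that value.

I do not claim sharpness for $d\ge3$, and I do not decide whether the transition at $\beta_c$ is discontinuous.

### 1.4 Method and conventions

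We follow the *predicted density* $u(x;\xi)=E^\xi\xi_\tau(x)$ for a small fixed $\tau$. Along the process it solves a discrete Allen–Cahn equation, up to a drift error $O(\kappa)$ and a small martingale (Section 2). A stochastic comparison principle (Section 3) and a suitable family of barriers (Section 4) then control it for times of order $\epsilon^{-2}$.

Several ingredients are borrowed. Conditioning a short time into the past is used in [CP]. Comparing moments with products is the method of correlation functions [DP]. Barriers built from distance functions go back to [Ch], and the passage from smooth barriers to level set flow follows [BS].

Fix a large $N$. "With high probability" (w.h.p.) means with probability $1-O(\delta^N)$. Constants may depend on $N$, $k$, $\tau$ and the model. Since $\epsilon\ge c\delta^2$, we always have $|\log\epsilon|\le C\log(1/\delta)$.

The hypotheses are invariant under $\xi\mapsto1-\xi$, so every upper bound has a mirror lower bound. We modify $f$ outside a neighbourhood of $[0,1]$ so that its derivatives are bounded and $F\asymp\operatorname{dist}(\cdot,\{u_-,u_+\})^2$ on $\mathbb R$. We cut off $g$ to have compact support.

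## 2. The predicted density

Define
$$
\mathcal A\phi(x)=\delta^{-2}\sum_yq(y)(\phi(x+\delta y)-\phi(x)),\qquad |\nabla\phi|^2(x)=\delta^{-2}\sum_yq(y)(\phi(x+\delta y)-\phi(x))^2.
$$
Let $P_t=e^{t\mathcal A}$, with kernel $p_t$, and let $S_t$ be the flow of $\partial_tw=\mathcal Aw+f(w)$. For a function $\Phi(\xi)$, let $\Gamma\Phi$ be the sum over all transitions of the rate times the squared jump of $\Phi$.

**Proposition 4.** Fix $\tau>0$ small enough and put $u(x)=E^\xi\xi_\tau(x)$. The following hold uniformly in $x$ and $\xi$.

(a) $Lu=\mathcal Au+f(u)+O(\kappa)$, and $|\nabla u|\le C$.

(b) If $\xi$ has product law with density $\phi$, then $Eu=S_\tau\phi+O(\sqrt\kappa)$.

(c) Changing $\xi(y)$ changes $u(x)$ by at most $\iota(x-y)$, where $\iota\le C\delta^d$ and $\sum_z\iota(z)e^{|z|}\le C$. Both $\Gamma u(x)$ and the jumps of $u(x)$ are at most $C\kappa/\log(1/\delta)$.

(d) For (S) with $d=2$,
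$$
Lu=\mathcal Au+f(u)+\kappa\Big[g(u)-\frac{f''(u)}{4\pi}|\nabla u|^2\Big]+o(\kappa).
$$

### 2.1 Tools

Put $b(t)=(\delta^2/(t+\delta^2))^{d/2}$. We use standard random walk bounds: $p_t\le Cb(t)$, and lattice differences of $p_t$ of order $j=1,2$ have $\ell^1$ norm at most $C(\delta/\sqrt{t+\delta^2})^j$.

Call $\phi_t:\mathbb L\to[0,1]$, $t\le1$, *regular* if $|(\partial_t-\mathcal A)\phi|\le C$. Then
$$
|\nabla\phi_t|^2\le\frac C{t+\delta^2},\qquad \int_0^tP_{t-s}|\nabla\phi_s|^2\,ds\le C. \tag{4}
$$
The first bound comes from Duhamel's formula. The second follows from $(\partial_t-\mathcal A)\phi^2=-|\nabla\phi|^2+O(1)$. Duhamel's formula also shows that $\phi$ and its difference quotients are equicontinuous in $(t,x)$ away from $t=0$.

For finite $A\subset\mathbb L$ write $\phi_A=\prod_{x\in A}\phi(x)$. Expand $R_x=\sum_{B\subset\mathcal N}\hat R(B)\xi_{x+\delta B}$, where $\mathcal N\ni0$ is finite and symmetric. Write $x\approx y$ if $|x-y|\le C\delta$, with $C$ larger than the ranges of $q$ and $c$.

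The moments $\Psi_t(A)=E(\xi_t)_A$ satisfy $\partial_t\Psi=(\mathcal G+\mathcal B)\Psi$. Here $\mathcal G$ generates the dual set process, which consists of stirring particles in (S) and coalescing walks in (V), and
$$
\mathcal B\Psi(A)=\sum_{x\in A}\sum_B\hat R(B)\,\Psi\big((A\setminus x)\cup(x+\delta B)\big).
$$
The mean $m_t(x)=\Psi_t(\{x\})$ is regular. For a deterministic initial state we have $u=m_\tau$, so $|\nabla u|\le C$. Since $L$ commutes with its semigroup,
$$
Lu(x)=\mathcal Au(x)+\sum_B\hat R(B)\Psi_\tau(x+\delta B). \tag{5}
$$

**Lemma 5.** There is $\tau_0>0$ with the following property. Suppose $Y_t=H_t+\int_0^te^{(t-s)\mathcal G}\mathcal BY_s\,ds$, where $Y$ grows at most polynomially in $|A|$ and $|H_t(A)|\le|A|^l\sum_{x\in A}h_t(x)$. Then for $t\le\tau_0$ and $|A|\le n$,
$$
|Y_t(A)-H_t(A)|\le\sum_{x\in A}\Big(\varpi*\int_0^tP_{t-s}h_s\,ds\Big)(x),
$$
where $\varpi\ge0$ and $\sum_z\varpi(z)e^{|z|}\le C(n,l)$.

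*Proof.* Consider bounds of the form $\sum_{x\in A}h(x)$. Each dual particle is a random walk, so $e^{t\mathcal G}$ replaces $h$ by $P_th$, and it does not increase $|A|$. The operator $\mathcal B$ replaces $h$ by $C|A|\,\mathbf 1_{\delta\mathcal N}*h$ and increases $|A|$ by at most $|\mathcal N|$.

Iterate the equation. The $j$th term satisfies the claimed bound with the kernel
$$
(n+j|\mathcal N|)^l\,\frac{\tau_0^{\,j-1}}{(j-1)!}\prod_{i<j}C(n+i|\mathcal N|)\;\mathbf 1_{\delta\mathcal N}^{*j}.
$$
The exponential moment of this kernel is at most $(C'\tau_0)^{j-1}$ times a polynomial in $j$, with $C'$ independent of $n$ and $l$. This is summable for small $\tau_0$, and the remainder tends to zero in the same way. ∎

From now on $\tau\le\tau_0$.

**Lemma 6.** Given the paths of at most two stirring particles, any other particle is at a given site at time $t$ with probability at most $Cb(t)$.

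*Proof.* The conditioning reveals only the clocks of edges touching the conditioned particles. Between their jumps, the other particle is a symmetric walk on the lattice with at most two sites removed. At their jumps it is moved by a bijection.

Nash's inequality $\|h\|_2^{2+4/d}\le C\mathcal D(h)\|h\|_1^{4/d}$, with $\mathcal D$ the unit-rate Dirichlet form, holds uniformly on these punctured lattices. Indeed, extend $h$ to each removed site by its value at a remaining neighbour. This multiplies $\mathcal D(h)$ by at most a constant, because nearby remaining sites are joined by short paths avoiding the removed ones.

The bijections preserve all $\ell^p$ norms. Nash's argument therefore bounds the $\ell^1\to\ell^2$ norm of the evolution over time $t/2$, and of its adjoint, by $C\sqrt{b(t)}$. Composing the two bounds proves the lemma. ∎

Consequently, for stirring particles $i\ne j$, any particle $l$ and any $h\ge0$,
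$$
E\big[\mathbf 1\{X_t^i\approx X_t^j\}\,h(X_t^l)\big]\le Cb(t)P_th(X_0^l). \tag{6}
$$
Three distinct particles are mutually close with probability at most $Cb(t)^2$. The bound (6) also holds for independent walks.

### 2.2 Proof of (a) and (b) for stirring

Start from product measure with density $\phi$. This includes deterministic initial states. Let $R_x(\phi)=\sum_B\hat R(B)\phi_{x+\delta B}$. A direct computation gives
$$
\mathcal G\phi_A=\sum_{x\in A}\mathcal A\phi(x)\phi_{A\setminus x}+\mathcal E^0[\phi](A),\qquad
\mathcal B\phi_A=\sum_{x\in A}R_x(\phi)\phi_{A\setminus x}+\mathcal E^1[\phi](A),
$$
where
$$
\mathcal E^0[\phi](A)=-\frac1{2\delta^2}\sum_{\substack{\{x,y\}\subset A\\|x-y|=\delta}}(\phi(x)-\phi(y))^2\phi_{A\setminus\{x,y\}},\qquad
\mathcal E^1[\phi](A)=\sum_{x\in A}\operatorname{Cov}_{\nu_\phi}(R_x,\xi_{A\setminus x}).
$$
In particular,
$$
e^{t\mathcal G}\phi_A=(P_t\phi)_A+\int_0^te^{(t-s)\mathcal G}\mathcal E^0[P_s\phi](A)\,ds. \tag{7}
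$$
The sum $\mathcal E=\mathcal E^0+\mathcal E^1$ is bounded by $C\sum_{x\ne y\in A}\mathbf 1\{x\approx y\}(1+|\nabla\phi|^2(x))$.

Let $w$ solve $\partial_tw(x)=\mathcal Aw(x)+R_x(w)$ with $w_0=\phi$. It stays in $[0,1]$ and is regular. Apply Lemma 5 to $Y_t(A)=\Psi_t(A)-(w_t)_A$, for which $H_t=\int_0^te^{(t-s)\mathcal G}\mathcal E[w_s]\,ds$. By (6) we may take
$$
h_t=C\int_0^tb(t-s)P_{t-s}(1+|\nabla w_s|^2)\,ds.
$$
Since $\int_0^1b\le C\kappa$, Fubini and (4) give $\int_0^tP_{t-s}h_s\,ds\le C\kappa$. For $t\ge\tau/2$ we also have $h_t\le C\kappa$: use the first bound of (4) for $s\ge t/2$ and the second for $s\le t/2$.

Thus $Y_t=O(\kappa)$ on sets of bounded size. Applying this also to singletons gives
$$
V_t(A):=\Psi_t(A)-(m_t)_A=O(\kappa),\qquad \tau/2\le t\le\tau. \tag{8}
$$
Since $R_x(w_t)=f(w_t(x))+O(\kappa+\delta/\sqrt t)$, Gronwall's inequality gives (b).

On $[\tau/2,\tau]$ the forcing $(\partial_t-\mathcal A)m=R_x(m)+O(\kappa)$ has bounded difference quotients. Hence $m_\tau$ has bounded second difference quotients. Expand $R_x(m_\tau)$ about the constant profile $m_\tau(x)$. By reflection invariance the linear terms of $R^0_x$ pair into second differences, so
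$$
R_x(m_\tau)=f(m_\tau(x))+\kappa f_1(m_\tau(x))+O(\delta^2). \tag{9}
$$
Now (5), (8) and (9) give (a). This is the only use of reflection invariance. Without it, the error in (9) is $O(\delta)$.

### 2.3 Proof of (a) and (b) for the voter model

Let $f_\delta=f+\kappa f_1$, and let $w$ solve $\partial_tw=\mathcal Aw+f_\delta(w)$ with $w_0=\phi$. It stays in $[0,1]$ because $f_\delta(0)\ge0\ge f_\delta(1)$. For coalescing walks $A_r$ started from $A$, put
$$
\Pi_t(A)=(w_t)_A+E\sum_{r\le t}(1-w_{t-r}(y_r))\,(w_{t-r})_{A_r}.
$$
The sum is over the coalescence times $r$, and $y_r$ is the site of the coalescence. It is the Duhamel integral of $\mathcal Gw_A-\sum_x\mathcal Aw(x)w_{A\setminus x}$. Therefore
$$
(\partial_t-\mathcal G)\Pi_t(A)=\sum_{x\in A}f_\delta(w_t(x))(w_t)_{A\setminus x}.
$$
If $w$ is replaced by a constant $u$ and $t=\infty$, the formula for $\Pi$ telescopes to $\nu_u(\xi_A)$.

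Using independent walks, let $\mathcal H(A)=\delta^{-2}\sum_{y\ne z\in A}\int_0^\infty P(X^y_r\approx X_r^z)\,dr$. We claim that for $x\in A$ and $B\subset\mathcal N$,
$$
\Big|\Pi_t\big((A\setminus x)\cup(x+\delta B)\big)-\nu_{w_t(x)}(\xi_{\delta B})\,(w_t)_{A\setminus x}\Big|\le C|A|\Big(\frac\kappa{\sqrt t}+\mathcal H(A)\Big). \tag{10}
$$

If $A\setminus x$ meets $x+\delta B$, then $\mathcal H(A)\ge c$ and (10) is trivial. Otherwise, build the coalescing walks from independent ones. Outside an event of probability $C\mathcal H(A)$, the only meetings are between two walks started in $x+\delta B$.

Now compare the two telescoping sums term by term. By regularity,
$$
|w_{t-r}(y)-w_t(y')|\le C(\sqrt r+|y-y'|)/\sqrt t\qquad(r\le t).
$$
Two walks meet at rate at most $C\delta^{-2}\mathbf 1\{X^i\approx X^j\}$. So by (6) the expected discrepancy, including the meetings after time $t$, is at most
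$$
C|A|\Big[\frac{\delta}{\sqrt t}+\delta^{-2}\int_0^tb(r)\frac{\sqrt r+\delta}{\sqrt t}\,dr+\delta^{-2}\int_t^\infty b(r)\,dr\Big]\le C|A|\frac\kappa{\sqrt t}.
$$
Here we used $d\ge3$. This proves (10).

By (10), $Y=\Psi-\Pi$ satisfies $|(\partial_t-\mathcal G-\mathcal B)Y|\le C|A|^2(\kappa/\sqrt t+\mathcal H)$. Moreover
$$
e^{r\mathcal G}\mathcal H(A)\le C|A|^2\delta^{-2}\int_r^\infty b\le C|A|^2\delta/\sqrt r.
$$
Hence $|H_t(A)|\le C|A|^4\kappa$, and Lemma 5 gives $Y=O(\kappa)$. In particular $m_\tau=w_\tau+O(\kappa)$, which gives (b). Taking $A=\{x\}$ in (10) and using (5) gives (a).

### 2.4 Proof of (c)

For later use we prove slightly more. For $0\le r\le1$ and $t\le\tau$ with $r+t$ bounded below, and with $m_t$ regarded as a function of the initial state,
$$
\Gamma(P_rm_t(x))\le C\kappa/\log(1/\delta). \tag{11}
$$

*Flips.* Apply Lemma 5 to the change in $\Psi$ caused by changing $\xi(y)$, with $h_t=p_t(\cdot-y)$. It shows that $m_t(x)$ changes by at most $(p_t+\varpi*p_t)(x-y)$. This gives $\iota$ and the bound on the jumps. The contribution of flips to (11) is $O(\delta^d)$ in (S) and $O(\delta^{d-2})$ in (V), as required.

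*Exchanges.* Let $\xi'$ be $\xi$ with the values at neighbours $y,y'$ exchanged. Put $\Delta_s=p_s(\cdot-y)-p_s(\cdot-y')$. Then $P_s\xi-P_s\xi'$ is $0$ or $\pm\Delta_s$. Subtract the two versions of (7), and use (4) and (6). This gives $|e^{t\mathcal G}(\xi_A-\xi'_A)|\le|A|^2\sum_{x\in A}h_t(x)$, with
$$
h_t=|\Delta_t|+C\int_0^tb(t-s)P_{t-s}\Big(\frac{|\nabla\Delta_s|}{\sqrt{s+\delta^2}}+\frac{|\Delta_s|}{s+\delta^2}\Big)ds.
$$
Splitting the integral at $t/2$, we find
$$
\|h_t\|_1\le\frac{C\delta}{\sqrt t}+C\int_0^t\frac{\delta\,b(t-s)}{(s+\delta^2)^{3/2}}\,ds\le\frac{C\delta}{\sqrt t}.
$$
By Lemma 5, $P_rm_t$ changes by at most $|\Delta_{r+t}|+\varpi*\int_0^tP_{r+t-s}h_s\,ds$. For each edge direction this is a function of $x-y$. Its $\ell^2$ norm is at most
$$
C\delta^{1+d/2}+C\delta\int_0^t\sqrt{b(r+t-s)/s}\,ds\le C\delta^{1+\min(d,3)/2}.
$$
So exchanges contribute $O(\delta^{\min(d,3)})$ to (11), as required.

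### 2.5 Proof of (d)

**Step 1: occupation times.** Let $Y_s$ be the difference of two planar stirring particles, in lattice units and with time slowed by $\delta^2$. Start it at a fixed $z_0$. It is a symmetric chain on $\mathbb Z^2\setminus0$, with rate 1 on each edge and additional jumps $z\to-z$ when $|z|=1$. Let $G_T(z)=\int_0^TP(Y_s=z)\,ds$.

The potential kernel $\mathfrak a(z)=\frac2\pi\log|z|+O(1)$ of simple random walk is even and harmonic off 0. It equals 0 at the origin and 1 at its neighbours. The generator of $Y$ therefore sends $\mathfrak a$ to $\mathbf 1\{|z|=1\}$. Since $E|Y_T|^2\le CT$ and $P(Y_T=z)\le C/T$,
$$
\sum_{|z|=1}G_T(z)=E\mathfrak a(Y_T)-\mathfrak a(z_0)=\frac1\pi\log T+O(1).
$$
The Dirichlet form of $G_T$ is at most $G_T(z_0)\le C\log T$. So its values at two fixed sites differ by $O(\sqrt{\log T})$, and $G_T(z)\sim(\log T)/4\pi$ for each $z\ne0$.

In the original time scale, for any fixed $r_1>0$, the pair thus spends expected time $(1+o(1))\kappa/2\pi$ at separation $\delta z$ during $[0,r_1]$.

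**Step 2: local asymptotics.** Let $\phi$ be regular and $r>0$ fixed. Let $A$ consist of $n$ points within $O(\delta)$ of $x$. We claim that
$$
\begin{aligned}
\int_0^re^{s\mathcal G}\mathcal E^0[\phi_{r-s}](A)\,ds&=-\frac\kappa{2\pi}\binom n2\phi^{n-2}|\nabla\phi|^2+o(\kappa),\\
\int_0^re^{s\mathcal G}\mathcal E^1[\phi_{r-s}](A)\,ds&=\frac\kappa{2\pi}\binom n2\phi^{n-2}Q(\phi)+o(\kappa),
\end{aligned}\tag{12}
$$
with the right sides evaluated at $(r,x)$.

Times $s\ge r_1$ contribute $O(\delta^2/r_1)$, by (4) and (6). Positions with three mutually close particles contribute $O(\int b^2)=O(\delta^2)$ to the second integral. Outside such positions, a nonzero term of $\mathcal E^1$ has the form $\operatorname{Cov}_{\nu_\phi}(R_y,\xi(z))\phi_{A\setminus\{y,z\}}$.

For $s\le r_1$, replace $\phi$ and its difference quotients by their values at $(r,x)$. By equicontinuity and (6), the error divided by $\kappa$ tends to zero when $\delta\to0$ and then $r_1\to0$. What remains is a sum of pair occupation times, and Step 1 gives (12).

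**Step 3.** By (8), $\partial_tV=\mathcal GV+\mathcal E[m]+O(\kappa)$ on $[\tau/2,\tau]$. Fix $r<\tau/2$, and put $t=\tau-r$ and $A=x+\delta B$. Then
$$
V_\tau(A)=e^{r\mathcal G}V_t(A)+\int_0^re^{s\mathcal G}\mathcal E[m_{\tau-s}](A)\,ds+O(r\kappa).
$$
We show that the first term is $o(\kappa)$. By (7) and (12), uniformly in $\phi:\mathbb L\to[0,1]$,
$$
e^{r\mathcal G}\phi_A=(P_r\phi)_A-\frac\kappa{2\pi}\binom n2(P_r\phi)^{n-2}|\nabla P_r\phi|^2(x)+o(\kappa).
$$
Now $e^{r\mathcal G}V_t(A)$ is the expectation of this expression at $\phi=\xi_t$, minus its value at $\phi=m_t=E\xi_t$.

- Apply (11) to the martingale $s\mapsto P_rm_{t-s}(y;\xi_s)$. This gives $\operatorname{Var}(P_r\xi_t(y))=O(\delta^2)$. So the product terms differ by $O(\delta^2)=o(\kappa)$.
- The difference quotients of $P_r\xi_t$ are bounded, and by (8) they have variance $O(\kappa)$. So the gradient terms differ by $o(\kappa)$.

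Apply (12) to the integral, and let $r\to0$ after $\delta\to0$. We obtain
$$
V_\tau(x+\delta B)=\frac\kappa{2\pi}\binom{|B|}2u^{|B|-2}\big(Q(u)-|\nabla u|^2\big)+o(\kappa).
$$
Finally, $\sum_B\hat R(B)\binom{|B|}2u^{|B|-2}=\frac12f''(u)+O(\kappa)$. With (5) and (9), this proves (d). ∎

## 3. A stochastic comparison principle

A single supersolution can be crossed by noise. We use an increasing family of supersolutions and show that crossing the whole family is very unlikely.

**Lemma 7.** Let $v(x;\xi)\le2$ have summable oscillations in $\xi$, jumps at most $J$, and $\Gamma v\le1$. Let $W(t,x,a)$ be deterministic, for $t_1\le t\le t_2$ and $a\ge0$, with $W(t,x,0)\ge2$ for $x$ outside a finite set $\Lambda$. Suppose $\psi=\partial_aW$ satisfies
$$
\psi\ge\psi_0\ge\lambda J,\qquad|\partial_a\psi|\le\lambda\psi/4,\qquad|\partial_t\psi|\le\omega\psi.
$$
Let $\bar a\ge2/\lambda$, and let $\mathcal K$ be a closed set of configurations. Suppose that whenever $\xi\in\mathcal K$, $0<a\le\bar a$ and $v(x)=W(t,x,a)$,
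$$
(\partial_t-\mathcal A)W\ \ge\ (L-\mathcal A)v(x)+\frac{4\omega}\lambda\psi+\frac{2\lambda\,\Gamma v(x)}\psi. \tag{13}
$$
Start with $v\le W(t_1,\cdot,0)$. Then the probability that $v$ exceeds $W(t,\cdot,\bar a)$ somewhere, by time $t_2$ and before $\xi_t$ leaves $\mathcal K$, is at most
$$
4\lambda^2\psi_0^{-2}|\Lambda|(t_2-t_1)e^{-\lambda\bar a}.
$$

*Proof.* Put $\ell(a)=e^{\lambda a}-1$. Define $H(t,x,y)=0$ for $y\le W(t,x,0)$, and
$$
H(t,x,W(t,x,a))=\int_0^a\psi^2\ell\,da'.
$$
Then $H_y=\psi\ell$, which is nondecreasing in $a$, and $0\le H_{yy}\le\frac54\lambda e^{\lambda a}$. For $a'\le a$ we have $(\psi^2\ell)(a')\le e^{-\lambda(a-a')/2}(\psi^2\ell)(a)$. Hence
$$
H_t=\int_0^a2\psi\,\partial_t\psi\,\ell\,da'-\psi\ell\,\partial_tW\le\psi\ell\Big(\frac{4\omega}\lambda\psi-\partial_tW\Big).
$$

Define $a_x$ by $v(x)=W(t,x,a_x)$, with $a_x=0$ if $v(x)\le W(t,x,0)$. A transition changes $a_x$ by at most $1/\lambda$. Taylor's formula gives
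$$
LH(t,x,v(x))\le\psi\ell\,Lv(x)+2\lambda(\ell+1)\Gamma v(x).
$$
Let $\mathcal M=\sum_{x\in\Lambda}H(t,x,v(x))$, and suppose $\xi\in\mathcal K$ and all $a_x\le\bar a$. Use (13) and $v(y)\le W(t,y,a_y)$ to get
$$
(\partial_t+L)\mathcal M\le2\lambda|\Lambda|+\delta^{-2}\sum_{x,y}q\Big(\frac{y-x}\delta\Big)\psi(x,a_x)\ell(a_x)\int_{a_x}^{a_y}\psi(y,a)\,da.
$$
Since $\psi\ell$ is nondecreasing, in either order of $a_x$ and $a_y$ we have
$$
\psi(x,a_x)\ell(a_x)\int_{a_x}^{a_y}\psi(y,a)\,da\le\int_{a_x}^{a_y}\psi(x,a)\psi(y,a)\ell(a)\,da.
$$
The right side is antisymmetric in $(x,y)$. So the double sum is at most zero, and $(\partial_t+L)\mathcal M\le2\lambda|\Lambda|$.

Initially $\mathcal M=0$. If some $a_x\ge\bar a$, then $\mathcal M\ge\psi_0^2e^{\lambda\bar a}/2\lambda$. Optional stopping finishes the proof. ∎

Write $u_t(x)=u(x;\xi_t)$ for $t\ge0$, and $u_t=S_{t+\tau}[p(\epsilon\,\cdot)]$ for $-\tau\le t<0$. Put $\langle x\rangle=\sqrt{1+|x|^2}$.

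**Lemma 8.** W.h.p., for all $-\tau\le t\le\delta^{-5}$, $0\le s\le1$ and $|x|\le\delta^{-7}$,
$$
|u_{t+s}(x)-S_su_t(x)|\le C\sqrt\kappa. \tag{14}
$$
There is $C_0$ such that on this event the following hold whenever $\sqrt\kappa\le\eta\le c$, $s\ge C_0\log(1/\eta)$, $t+s\le\delta^{-5}$ and $|x|\le\delta^{-6}$.

(i) If $u_t\le u_*-C_0\eta$ on $B(x,C_0s)$, then $u_{t+s}(x)\le u_-+C_0\eta$.

(ii) If $u_t\le p_+$ on $B(x,C_0s)$, then $u_{t+s}(x)\le u_++C_0\eta$.

*Proof.* Condition on $\xi_n$ for an integer $n$. For $0\le s\le2$ use
$$
W=S_su_n+\sqrt\kappa\,e^{Ks}\big(a+e^{\langle x-x_0\rangle}\big),\qquad \bar a=1,\qquad\lambda=M\log(1/\delta).
$$
Then $(\partial_s-\mathcal A)W-f(W)\ge(K-C)\psi$. By Proposition 4, condition (13) for $v=u$ asks only for $(C+K/2+CM)\psi$ on the right. Choose $M$ large and then $K$ large. Lemma 7, its mirror version and a union bound give (14) from integer times $n$, for $s\le2$ and $|x|\le2\delta^{-7}$.

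Proposition 4(b),(c) and the bounded differences inequality give $|u_0-S_\tau u_{-\tau}|\le C\sqrt\kappa$ w.h.p. in the same region. General $t$ follows from the estimate $|S_s\phi-S_s\phi'|\le e^{Cs}P_s|\phi-\phi'|$.

Now suppose $u_t\le y_0$ on $B(x,C_0s)$. The same estimate, monotonicity of $S$ and (14) give by induction
$$
u_{t+i}\le y_i+e^{C'i+\langle\cdot-x\rangle-C_0s},\qquad y_{i+1}=S_1y_i+C\sqrt\kappa.
$$
The last step may have length less than 1. For large $C_0$, the exponential term at $(t+s,x)$ is at most $\eta$. Since the zeros of $f$ are nondegenerate, the scalar recursion moves away from $u_*$ and towards the relevant stable zero geometrically, up to errors $O(\sqrt\kappa)$. This gives (i) and (ii). ∎

## 4. Fronts

### 4.1 The profile

The last term of (13) is large where $\psi$ is small. We therefore replace the standing wave by a profile whose slope is bounded below.

**Lemma 9.** There are $c_1>0$ and $C_1\ge2$, depending only on $f$, with the following property. Fix $B$ and $g\in C_c^\infty$, and define $c_g$ as in Theorem 2. Let $\mu$ be small enough, with $\kappa\le B\mu^2$ and $\log(1/\mu)\le Z\le B\log(1/\mu)$. Then there is a smooth $U$ on $[-4Z,\infty)$ such that:

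(i) $U'\ge c_1\mu/Z$, $|U''|\le C_1U'$ and $F(U)\le C_1(U'^2+\mu^2)$. Where $U\le3$, its first four derivatives are bounded by $C_1$.

(ii) On $[-4Z,0]$, $U$ is affine with slope at most $C_1\mu/Z$, and $c_1\mu\le U-u_-\le C_1\mu$. Also $U(C_1Z)\ge3$.

(iii) Where $U\le3$,
$$
\tfrac12U''+f(U)+\kappa g(U)+\mu^2+\frac{c_1\mu^2}{ZU'}+c_1\mu\mathbf 1_{[-4Z,0]}\le(\kappa c_g+C_1\mu^2)U'.
$$

*Proof.* Put $\Theta=2\sqrt{F+\mu^2}$. For $y\ge u_-$ let
$$
I(y)=2\mu^2+\int_{u_-}^y\Big(\kappa g+2\mu^2+\frac{\mu^2}{Z\Theta}-\mathsf c\,\Theta\Big),
$$
where $\mathsf c$ is chosen so that $I(u_+)=-2\mu^2$. Since $\int_{u_-}^31/\Theta\le CZ$, we have $|\mathsf c-\kappa c_g|\le C\mu^2$, with $C$ depending only on $f$.

Within distance $\mu\sqrt Z$ of $u_\pm$ we have $I=\mp2\mu^2+o(\mu^2)$, because $I'=O(\mu/Z)$. Elsewhere $I=O(\mu^2(1+F))=o(F)$.

Let $y_1<y_2$ be the first points to the right of $u_-$ where $F=\mu^2/2$ and $F=4\mu^2$. Then $G=F-I$ satisfies
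$$
G\le-\mu^2\ \text{ on }[u_-,y_1],\qquad \max(\mu^2,\Theta^2/12)\le G\le C\Theta^2\ \text{ on }[y_2,\infty).
$$
Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,-1]$ and $\chi(y)=y$ on $[1,\infty)$. Put $\mathsf E=4\mu^2\chi(G/\mu^2)$, extended by zero to the left of $u_-$. Define $U$ by
$$
U'=\sqrt{\sigma^2+\mathsf E(U)},\qquad U(0)=y_1,\qquad\sigma=\frac{y_1-u_-}{8Z}.
$$
We have $\sigma\asymp\mu/Z$ and $y_2-y_1\le C\mu$. Also $U'\ge\Theta(U)/2$ where $U\ge y_2$. This gives (ii).

Next, $|\Theta'|\le C$ and $|\Theta''|\le C/\Theta$, and $|G'|\le C\mu$ on $[y_1,y_2]$. It follows that $|\mathsf E''|\le C$ everywhere, and $|\mathsf E'''|\le C/\Theta$ for $y\le3$. Since $\mathsf E\ge0$, the first bound implies $\mathsf E'^2\le C\mathsf E$. Now (i) follows from
$$
U''=\tfrac12\mathsf E',\qquad U'''=\tfrac12\mathsf E''U',\qquad U''''=\tfrac12\mathsf E'''U'^2+\tfrac14\mathsf E''\mathsf E'.
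$$

For (iii), note that $\frac12U''+f(U)=(1-\chi')f-\chi'I'$.

Where $U\ge y_2$ we have $\chi'=1$. For $c_1\le\frac12$, the left side of (iii) is then at most $\mathsf c\Theta-\mu^2$. This is at most $\mathsf cU'$, because $|\mathsf c||\Theta-U'|=O(\mu^3)$.

Where $U\le y_2$ we have $-f(U)\asymp\mu$ and $I'\asymp\mu/Z$. The terms $\kappa g$ and $\mu^2$, and the right side of (iii), are $o(\mu/Z)$. There are two cases.

- If $\chi'\le\frac12$, then $\frac12U''+f\le-c\mu$. This dominates $c_1\mu^2/(Z\sigma)+c_1\mu$ for small $c_1$.
- If $\chi'>\frac12$, then $\chi\ge c$, so $U'\ge c\mu$ and we are outside $[-4Z,0]$. Now $\frac12U''+f\le-c\mu/Z$, which dominates $c_1\mu^2/(ZU')$ for small $c_1$. ∎

### 4.2 Reducing the noise at the threshold

The next lemma is needed only for Theorems 2 and 3. It removes the gradient term in Proposition 4(d), and it makes the noise small inside the two phases. Let $\gamma=\min|f'(u_\pm)|$.

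**Lemma 10.** Assume (S) and $d=2$. Let $\tilde S$ be the flow of $\partial_tw=\mathcal Aw+(f+\kappa g)(w)$. For fixed $s$, put $v=\tilde S_s\big(u-\frac\kappa{2\pi}f(u)\big)$. Then $v=S_su+O(\kappa)$, both $\Gamma v$ and the jumps of $v$ are $O(\delta^2)$, and
$$
Lv=\mathcal Av+f(v)+\kappa g(v)+o(\kappa). \tag{15}
$$
If $u_--o(1)\le u\le u_++o(1)$ on $B(x,1/\epsilon)$, then, with $C$ independent of $s$,
$$
\Gamma v(x)\le\delta^2\big(Ce^{-2\gamma s}+C_sF(v(x))\big). \tag{16}
$$

*Proof.* The estimate $v=S_su+O(\kappa)$ is Gronwall's inequality. By Taylor's formula,
$$
(L-\mathcal A)f(u)=f'f-\tfrac12f''|\nabla u|^2+o(1).
$$
So Proposition 4(d) shows that $\tilde u=u-\frac\kappa{2\pi}f(u)$ satisfies (15).

The derivative $\tilde S_s'$ at $\tilde u$ is a positive operator bounded by $e^{Cs}P_s$. By Duhamel's formula and Jensen's inequality,
$$
|\tilde S_s(\tilde u+J)-\tilde S_s\tilde u-\tilde S_s'J|\le C_sP_s(J^2).
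$$
Thus $Lv=\tilde S_s'L\tilde u+O(\delta^2)$. The derivative of a flow carries its vector field at $\tilde u$ to its vector field at $v$. This proves (15). The same expansion bounds the jumps, and with Cauchy–Schwarz it gives
$$
\Gamma v\le C\delta^2(\tilde S_s'1)^2+o(\delta^2).
$$

It remains to bound $\tilde S'_s1$. For either sign let $y_r=\tilde S_r\tilde u-u_\pm$. The linearized equation gives
$$
\tilde S_s'1\le e^{-\gamma s}+C_s\int_0^sP_{s-r}|y_r|\,dr+O(\kappa)\le e^{-\gamma s}+C_sP_s|y_0|+O(\kappa).
$$
Up to $O(\kappa)$, $y$ solves a linear equation with bounded potential. Its propagator lies between $e^{-Cs}P_s$ and $e^{Cs}P_s$. Near $x$, the function $y_0$ has one sign up to $o(1)$. Hence $P_s|y_0|(x)\le C_s|y_s(x)|+o(1)$. Choosing the nearer of $u_\pm$ to $v(x)$ gives (16). ∎

### 4.3 Smooth barriers

From now on times are macroscopic unless stated otherwise. Write $u^\epsilon(t,X)=u_{t/\epsilon^2}(X/\epsilon)$.

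Let $\epsilon^2|\log\epsilon|\le t_1<t_2\le C$. Let $\rho(t,X)$ be continuous and 1-Lipschitz in $X$. It may depend on $\epsilon$. Assume, uniformly in $\epsilon$, that for some $c>0$:

- the set $\{\rho\le c\}$ is bounded;
- on $\{|\rho|\le c\}$ we have $|\nabla\rho|=1$, and $\partial_t\rho$, $\nabla^2\rho$, $\nabla^3\rho$ are continuous and bounded.

**Proposition 11.** There is $C_3$ such that the following holds with $\ell_0=C_3\epsilon|\log\epsilon|$. Suppose $\partial_t\rho-\frac12\Delta\rho\ge\vartheta$ on $\{|\rho|\le\ell_0\}$, where either

(I) $\kappa/\epsilon\to0$ and $\vartheta=C_3(\epsilon+\sqrt{\kappa/\epsilon})$, or

(II) we are in the setting of Theorem 2, and $\vartheta>\mathsf v$ is fixed.

Then w.h.p. the following implication holds. If $u^\epsilon(t_1,\cdot)\le u_-+C_0(\sqrt\kappa+\epsilon^2)$ on $\{\rho(t_1,\cdot)\le\ell_0\}$, then
$$
u^\epsilon\le u_-+o(1)\quad\text{on }\{\rho\le-\ell_0,\ t_1+\epsilon^2|\log\epsilon|\le t\le t_2\}.
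$$

*Proof.* **Parameters.** Let $Z=M|\log\epsilon|$.

- In case (I), take $v=u$, $g=0$, $\lambda=\sqrt{\epsilon/\kappa}$ and $\mu^2=C_2(\epsilon/\lambda+\epsilon^2)$.
- In case (II), take $v$ from Lemma 10, $\lambda$ a large constant, and $\mu^2=\epsilon/\lambda$. Let $\mathcal K$ require $u_--o(1)\le u\le u_++o(1)$ within macroscopic distance 2 of $\bigcup_t\{\rho(t,\cdot)\le0\}$. By Lemma 8(ii) and its mirror version, w.h.p. the process stays in $\mathcal K$.

We choose $M$ first. Then we choose $C_2$ in case (I), or $\lambda$ and then $s$ in case (II). Finally we choose $C_3\ge2C_1M$. In both cases
$$
(L-\mathcal A)v=f(v)+\kappa g(v)+o(\mu^2).
$$

**The barriers.** Let $\zeta$ be nondecreasing, with uniformly bounded derivatives. Let it be the identity on $[-2Z,C_1Z+1]$, and constant to the left of $-2Z-1$ and to the right of $C_1Z+2$. In the variables $(t,x)$ of the process, put
$$
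W(t,x,a)=U\big(\zeta(z)+a\big),\qquad z=\rho(\epsilon^2t,\epsilon x)/\epsilon,\qquad\bar a=Z.
$$
By Lemma 9(i), the conditions on $\psi$ in Lemma 7 hold with $\psi_0=c_1\mu/Z$ and $\omega=C\epsilon$. We claim that where $W\le2$ and $a\le Z$,
$$
(\partial_t-\mathcal A)W-(f+\kappa g)(W)\ge(\epsilon\vartheta-\kappa c_g-C_1\mu^2)\psi+\frac{c_1\mu^2}{Z\psi}+\frac{\mu^2}2. \tag{17}
$$

If $z\le-2Z+1$, only the affine part of $U$ is involved. Then $(\partial_t-\mathcal A)W=O(\mu/Z)$, and the term $c_1\mu$ in Lemma 9(iii) gives (17).

Otherwise $\zeta$ is the identity near $z$. Expand $\mathcal AW$ by Taylor's formula. Odd terms cancel because $q$ is symmetric, so
$$
(\partial_t-\mathcal A)W=\epsilon(\partial_t\rho-\tfrac12\Delta\rho)U'-\tfrac12U''+O(\delta^2+\epsilon^2\delta).
$$
The error is $o(\mu^2)$, and Lemma 9(iii) gives (17).

By (17), condition (13) follows from
$$
\Big(\epsilon\vartheta-\kappa c_g-C_1\mu^2-\frac{C\epsilon}\lambda\Big)\psi+\frac{c_1\mu^2}{Z\psi}\ge\frac{2\lambda\Gamma v}\psi. \tag{18}
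$$

**Case (I).** The bracket is nonnegative for large $C_3$. Also
$$
2\lambda\Gamma v\le\frac{C\lambda\kappa}{\log(1/\delta)}=\frac{C\epsilon}{\lambda\log(1/\delta)}\le\frac{c_1\mu^2}Z
$$
for large $C_2$. This proves (18). Since $\sqrt\kappa+\epsilon^2=o(\mu)$, Lemma 9(ii) gives $v\le W(\cdot,\cdot,0)$ at the initial time.

**Case (II).** For large $\lambda$ the bracket is at least $c\epsilon$. By (16) and Lemma 9(i),
$$
\frac{2\lambda\Gamma v}\psi\le\frac{C\lambda\delta^2e^{-2\gamma s}}\psi+C_s\lambda\delta^2\psi.
$$
Now $\delta^2=o(\epsilon)$ and $\delta^2Z\le CM\epsilon$. So (18) holds for large $s$.

At the initial time, on $\{z\le C_1Z\}$,
$$
v=S_su+O(\kappa)\le u_-+2C_0e^{-\gamma s/2}\sqrt\kappa+O(\kappa).
$$
This is at most $u_-+c_1\mu$ for large $s$. So again $v\le W(\cdot,\cdot,0)$.

**Conclusion.** In both cases $\lambda Z\ge cM\log(1/\delta)$. In case (I) this follows from $\log(1/\kappa)=|\log\epsilon|+2\log\lambda$. The prefactor in Lemma 7 is at most $\delta^{-C}$, with $C$ independent of $M$. So for large $M$, w.h.p. $v\le W(\cdot,\cdot,Z)$ throughout.

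Thus $v\le u_-+C_1\mu$ where $\rho\le-Z\epsilon$. This finishes case (I). In case (II), (14) gives $u_{t+s}=v(\cdot\,;\xi_t)+o(1)$ in the time of the process, and the conclusion follows. ∎

## 5. Proofs of Theorems 1 and 2

We may assume $k\ge2$. Put $\eta=\sqrt\kappa+\epsilon^k$. Since
$$
P(\xi^\epsilon_{t+\tau\epsilon^2}(X)=1)=Eu^\epsilon(t,X),
$$
it suffices to estimate $u^\epsilon$ w.h.p. By symmetry we treat only the phase $u_-$.

The mirror version of Lemma 8(ii) gives $u^\epsilon\ge u_--C_0\eta$ after time $C\epsilon^2|\log\epsilon|$. Lemma 8(i) improves the bound $u^\epsilon\le\frac12(u_-+u_*)$ to $u^\epsilon\le u_-+C_0\eta$. The cost is $O(\epsilon|\log\epsilon|)$ in space and $O(\epsilon^2|\log\epsilon|)$ in time. So it is enough to prove $u^\epsilon\le\frac12(u_-+u_*)$.

### 5.1 Theorem 1(b)

On $\Sigma_t$ we have $\partial_t\mathsf d=\frac12\Delta\mathsf d$. Hence $|\partial_t\mathsf d-\frac12\Delta\mathsf d|\le K|\mathsf d|$ nearby, for some $K\ge1$. Suppose first that $\{\mathsf d<0\}$ is bounded. Take
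$$
\rho=\mathsf d+\ell_1e^{2Kt},\qquad\ell_1=C'\big(\epsilon|\log\epsilon|+\sqrt{\kappa/\epsilon}\big),\qquad t_1=C\epsilon^2|\log\epsilon|.
$$
On $\{|\rho|\le\ell_0\}$ we have $\partial_t\rho-\frac12\Delta\rho\ge K(\ell_1-\ell_0)$. For large $C'$ this is enough for case (I).

Also for large $C'$, we have $p\le u_*-\gamma_0\ell_1/2$ within distance $2C_0t_1/\epsilon$ of $\{\rho(t_1,\cdot)\le\ell_0\}$. Lemma 8(i), started at time $-\tau$, gives the initial bound needed in Proposition 11. That proposition gives the result.

If $\{\mathsf d<0\}$ is unbounded, replace $\rho$ by $\max(\rho,|X|-2D+t)$ with $D$ large. This covers $|X|\le D$. For $|X_0|>D$, recentre at $X_0$ and use $|X-X_0|-D/2+t$. ∎

### 5.2 Theorem 1(a) and Theorem 2

We use two standard facts about (1).

1. For bounded uniformly continuous data there is a unique such solution $\varphi$. For continuous nondecreasing $\Phi$, the function $\Phi(\varphi)$ is also a solution. A bounded upper semicontinuous subsolution that lies below such a solution at time 0 stays below it [BSS, Gi].
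2. To verify the subsolution property it suffices to use two kinds of test function $\phi$. If $\nabla\phi\ne0$, one must show $\partial_t\phi\le\mathcal F[\phi]$. If $\nabla\phi=0$ and $\nabla^2\phi=0$, one must show $\partial_t\phi\le0$ [BG; Gi, §2.2].

Let $\Omega$ be the set of $(t,X)$, $t>0$, that have a neighbourhood on which $u^\epsilon\le\frac12(u_-+u_*)$ w.h.p. This set is open and deterministic.

Call a smooth $\phi$ on $[t_1,t_2]\times\mathbb R^d$ a *barrier* if $\{\phi\le0\}$ is compact, and $\nabla\phi\ne0$ and $\partial_t\phi>\mathcal F[\phi]$ on $\{\phi=0\}$. The signed distance to its zero set then satisfies $\partial_t\rho-\frac12\Delta\rho>\mathsf v$ on that set. Compactness, Lemma 8(i) and Proposition 11 give
$$
\{t=t_1,\ \phi\le0\}\subset\Omega\quad\Longrightarrow\quad\{t_1<t<t_2,\ \phi<0\}\subset\Omega. \tag{19}
$$

We show that $\mathbf 1_{\Omega^c}$ is a subsolution of (1). Let $\mathbf 1_{\Omega^c}-\phi$ have a local maximum at a point, which we translate to the origin, with $\phi(0,0)=0$. If the point is in $\Omega$, the first derivatives of $\phi$ vanish and there is nothing to prove. So assume it is not in $\Omega$. Then $\{\phi<0\}\subset\Omega$ locally.

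**First case: $\nabla\phi=0$, $\nabla^2\phi=0$ and $\partial_t\phi>0$.** For small $h$, the set $\{t=-h,\ |X|^2\le2dh\}$ lies in $\{\phi<0\}$. The function $|X|^2+d(t-h)$ is a barrier on $[-h,h/2]$. By (19) the origin lies in $\Omega$, a contradiction.

**Second case: $\nabla\phi\ne0$ and $\partial_t\phi>\mathcal F[\phi]$.** With derivatives taken at the origin, let
$$
\mathsf P(t,X)=(\partial_t\phi-\eta')t+\nabla\phi\cdot X+\tfrac12(\nabla^2\phi+\eta'I)X\cdot X.
$$
For small $\eta'>0$ the strict inequality persists for $\mathsf P$. Also $\phi<\mathsf P$ near the origin when $t<0$. Put
$$
\tilde\phi=\mathsf P+(K+K't)|X|^4.
$$
By Sard's theorem, choose $K$ to be a large regular value of $-\mathsf P(0,X)/|X|^4$. Then $\{\tilde\phi(0,\cdot)\le0\}$ is a small compact set, and $\nabla\tilde\phi\ne0$ on $\{\tilde\phi(0,\cdot)=0\}$.

On this zero set, $\partial_t\tilde\phi>\mathcal F[\tilde\phi]$ holds near $X=0$ for every $K'\ge0$. It holds on the rest of the zero set once $K'$ is large.

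So $\tilde\phi$ is a barrier on some $[-h,h]$, and $\{t=-h,\ \tilde\phi\le0\}\subset\{\phi<0\}\subset\Omega$. Both properties persist for $\tilde\phi-\eta''$ with $\eta''>0$ small. By (19) the origin lies in $\Omega$, again a contradiction.

**Initial data.** If $\varphi_0(X_0)<0$, then $\sup p<u_*$ on some ball $B(X_0,2r)$. Apply Lemma 8(i) from time $-\tau$. Then apply Proposition 11 with $t_1=C\epsilon^2|\log\epsilon|$ and $\rho=|X-X_0|-r+Kt$, where $K$ is large. This gives $(0,r/2K)\times B(X_0,r/2)\subset\Omega$.

Hence the upper semicontinuous extension of $\mathbf 1_{\Omega^c}$ to $t=0$ is at most $\mathbf 1\{\varphi_0\ge0\}$. By comparison, $\mathbf 1_{\Omega^c}\le\Phi(\varphi)$ for every continuous nondecreasing $\Phi\ge\mathbf 1_{[0,\infty)}$. Therefore $\{t>0,\ \varphi<0\}\subset\Omega$. ∎

## 6. Proof of Theorem 3

Let $\beta=\frac92+\theta\kappa$ and $\epsilon=\kappa$, so that $\mathsf v=c_g$ is given by (3). The process is attractive and monotone in $\beta$. It therefore suffices to prove, for small $\delta$, survival when $\mathsf v>0$ and extinction when $\mathsf v<0$.

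We use the graphical representation. Balls $B(r)$ are macroscopic and centred at 0, and we ignore rounding to the lattice. Put $r=10+4/|\mathsf v|$ and $T=9r/|\mathsf v|$.

### 6.1 Localization

Let $\xi^+$ and $\xi^-$ be the processes in which the sites outside $B(10r)$ are held at 1 and at 0. They bound the true process from above and below, and they depend only on the marks touching $B(10r)$.

By Proposition 4(c), the influence of $\xi(y)$ on $u(x)$ has exponential tails in $|x-y|$. The same then holds for the field $v$ of Lemma 10. So in $B(9r)$, freezing changes $Lu$, $Lv$, $\Gamma u$ and $\Gamma v$ by $O(\delta^{-C}e^{-1/\epsilon})$.

The proof of (14) at $x$ uses the generator only within distance $O(\log(1/\delta))$ of $x$. Thus Lemma 8 holds for $\xi^\pm$ in $B(8r)$, from any initial state at time 0, for $s=O(|\log\epsilon|)$. Here we may take $p_-=0$ and $p_+=1$. It follows that Proposition 11 holds for $\xi^\pm$ whenever $\{\rho\le0\}\subset B(6r)$.

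We use $\rho=|X|-r/2-|\mathsf v|t/2$. Near its zero set, $\partial_t\rho-\frac12\Delta\rho\ge-\frac34|\mathsf v|$. The radius of the zero set is at least $4.5r$ on $[\frac89T,T]$, and it equals $5r$ at time $T$.

### 6.2 Survival when $\mathsf v>0$

Let $\mathsf H$ be the set of $\xi$ such that $u(\cdot\,;\xi\mathbf 1_{B(r)})\ge\frac12$ on $B(r-1)$. This event is local and increasing. It contains $\xi\equiv1$ and excludes $\xi\equiv0$.

Let $\xi\in\mathsf H$, and start $\xi^-$ from $\xi\mathbf 1_{B(r)}$. By the mirror versions of Lemma 8(i) and Proposition 11, w.h.p. $u^\epsilon(T,\cdot)\ge\frac23-o(1)$ on $B(4r)$. By Proposition 4(c), the configuration at time $T$ then lies in both translates of $\mathsf H$ by $\pm2re_1$.

This is the hypothesis of the block comparison theorem [Du, Section 4]. That theorem applies when a good block produces two good blocks with probability close enough to 1, using only marks within a bounded number of blocks. It states that the good blocks then dominate a supercritical oriented percolation.

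Starting from $\xi\equiv1$, it follows that $\liminf_nP(\xi^\epsilon_{2nT}\in\mathsf H)>0$. So the upper invariant measure is nontrivial.

### 6.3 Extinction when $\mathsf v<0$

**Step 1: empty balls grow.** Start $\xi^+$ with $B(r)$ empty and all other sites occupied. Then $u=o(1)$ on $B(r-1)$. By Lemma 8(i) and Proposition 11, w.h.p. $u^\epsilon=o(1)$ on $[\frac89T,T]\times B(4r)$. We show that $B(3r)$ is in fact empty at time $T$.

Since $\hat R(\emptyset)=0$, Lemma 5 applies to $Y=\Psi\mathbf 1_{A\ne\emptyset}$ with $h_t=P_t\xi$. We also have $\mathcal E^0\le0$ in (7). Finally $P_\tau\xi\le e^\tau u$, because $R_x\ge-\xi(x)$. Together these give
$$
\Psi_\tau(\{y,z\})\le e^{2\tau}u(y)u(z)+\tau e^\tau\big(\varpi*u(y)+\varpi*u(z)\big).
$$
Take $\tau$ small. By (5), wherever $u$ is small at the neighbours of $x$,
$$
Lu\le\mathcal Au-u+\varpi'*u,\qquad\text{with }\varpi'\ge0\text{ and }\sum_z\varpi'(z)e^{|z|}\le\tfrac12.
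$$
So on the space-time region above, in the variables of the process, $\bar u=Eu_t$ satisfies
$$
\partial_t\bar u\le\mathcal A\bar u-\bar u+\varpi'*\bar u+O(\delta^N).
$$
Fix $x_0$ with $\epsilon x_0\in B(3r)$. For a small fixed $c>0$, the function
$$
C\delta^N+e^{-t/4}+e^{c(\langle x-x_0\rangle-r/\epsilon)}
$$
is a supersolution, where $t$ is measured from the start of the interval. It is at least 1 initially and outside $B(4r)$. Hence $\bar u(x_0)\le C\delta^N$ at the final time.

Since $\xi(x)\le P_\tau\xi(x)/p_\tau(0)\le C\delta^{-2}u(x)$, a union bound shows that $B(3r)$ is empty at time $T$ with probability $1-O(\delta^{N-8})$.

**Step 2: the upper invariant measure is trivial.** Run the upper stationary process on a graphical representation indexed by all real times. Let $\varrho$ be its density.

Call $(j,n)$ *open* if the event of Step 1 occurs, translated to the centre $2rje_1$ and the time interval $[nT,(n+1)T]$. These events have a range of dependence bounded by an absolute constant. Let $\mathcal C_0=\{0\}$ and
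$$
\mathcal C_{i+1}=\{j:\ (j,-i-1)\text{ is open, and }j-1\text{ or }j+1\text{ is in }\mathcal C_i\}.
$$
If the ball $B(2rje_1,r)$ is empty at time $-iT$ for some $j\in\mathcal C_i$, then $\xi_0(0)=0$. Let $\mathsf h=\min\{i:\mathcal C_i=\emptyset\}$.

On $\{\mathsf h=\infty\}$ we have $\xi_0(0)=0$ almost surely. Indeed, $\mathcal C_i$ depends only on the marks after time $-iT$. Independently of these, with a fixed positive probability the marks in the preceding time interval empty a given ball, whatever the configuration. The conditional Borel–Cantelli lemma now applies.

If $\mathsf h=i<\infty$, the cluster is enclosed by a contour of some length $n\ge i$. There are at most $C^n$ such contours, and each forces at least $cn$ mutually independent sites to be closed. This is the usual contour bound [Du, Appendix]. It gives
$$
P(\mathsf h=i)\le\delta^{c'Ni}
$$
for large $N$ and small $\delta$, with an absolute constant $c'>0$.

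Let $\mathcal I_i$ be the set of sites at time $-iT$ that can be reached backwards from $(0,0)$ along stirring and birth marks. Counting paths gives $\big\||\mathcal I_i|\big\|_2\le Ci^2\delta^{-12}$.

There are no spontaneous births. So if $\xi_0(0)=1$, some site of $\mathcal I_i$ is occupied at time $-iT$. The configuration at that time is independent of $\mathcal I_i$ and of the event $\{\mathsf h=i\}$. Therefore
$$
\varrho\le\varrho\sum_{i\ge1}E\big[|\mathcal I_i|;\ \mathsf h=i\big]\le\varrho\sum_{i\ge1}Ci^2\delta^{-12+c'Ni/2}.
$$
For large $N$ and small $\delta$ the last sum is less than 1. Hence $\varrho=0$. ∎
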